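\documentclass[12pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\Hd}{{\mathbb{H}^d}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\title{A sharp phase transition for quenched path limits among Poissonian traps on $\mathbb{H}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

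\begin{document}

\maketitle

\begin{abstract}
We determine when Brownian motion on $\Hd$, conditioned to survive among Poissonian traps of finite range, has a quenched path limit (Q-process). For soft and for hard traps there is a critical intensity such that the limit exists a.s.\ at and below this intensity, and a.s.\ does not exist above it.

Abert, Arras and Kim constructed the Q-process for factor of Poisson potentials of sup norm less than $(d-1)^2/8$. We show that a mean of at most $(d-1)^2/8$ is enough, and that the constant cannot be increased even for the sup norm. We also answer their question on hard obstacles: both existence and non-existence occur on the infinite components, depending on the intensity.
\end{abstract}

\section{Introduction}

Let $(X_t)$ be Brownian motion on $\Hd$, $d\ge2$, with generator $\frac12\Delta$ and law $\bP^x$. A potential $V\colon\Hd\to[0,\infty]$ defines a survival probability and a conditioned path measure by
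\[
Z_T(x)=\bE^x\Bigl[e^{-\int_0^TV(X_s)\,\dd s}\Bigr],
\qquad
\frac{\dd\bQ^x_T}{\dd\bP^x}=\frac{e^{-\int_0^TV(X_s)\,\dd s}}{Z_T(x)} .
\]
The weak limit of $\bQ_T^x$ as $T\to\infty$, if there is one, is the \emph{Q-process}. Throughout, $\omega$ is a Poisson point process of intensity $\nu>0$ with law $\PP$, $o$ is a base point, and
\[
\lambda_0=\frac{(d-1)^2}{8}.
\]

Abert, Arras and Kim \cite[Theorem 1]{AAK} proved that the Q-process exists a.s.\ if $V\geq 0$ is a continuous factor of $\omega$ (an equivariant measurable function of it) with $\|V\|_\infty<\lambda_0$. They asked what happens for hard obstacles. We settle the existence problem at all heights and intensities for the following two \emph{trap models} of range $r>0$:
\begin{align*}
\text{soft:}\quad &V_\omega(x)=\min\Bigl\{V_{\max},\sum_{y\in\omega}\eta(d(x,y))\Bigr\},\\
\text{hard:}\quad &V_\omega(x)=\infty\ \text{ if } d(x,\omega)\le r,\qquad V_\omega(x)=0\ \text{ otherwise}.
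\end{align*}
Here $V_{\max}\in(0,\infty]$, and $\eta\colon[0,\infty)\to[0,\infty)$ is continuous, not identically zero, and supported in $[0,r]$. By a \emph{component} we mean a connected component of $O=\{V<\infty\}$. Let $O_\infty$ be the union of the unbounded components, so that $O_\infty=\Hd$ for finite potentials. Define the annealed decay rate and the critical intensity by
\[
\rho=\rho(\nu)=-\lim_{T\to\infty}\frac1T\log\EE Z_T(o),
\qquad
\nu_c=\sup\{\nu:\rho(\nu)<\lambda_0\}.
\]

\begin{theorem}\label{thm:1}
For every trap model, $\nu_c\in(0,\infty]$ and the following hold.
\begin{enumerate}
\item[(i)] If $\nu\le\nu_c$, then a.s.\ $O_\infty\neq\emptyset$, and for all $x\in O_\infty$ the limit $\varphi(x)=\lim_Te^{\rho T}Z_T(x)$ exists in $(0,\infty)$. The measures $\bQ^x_T$ converge, in total variation on every bounded time interval, to the diffusion with generator $\frac12\Delta+\nabla\log\varphi\cdot\nabla$.
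\item[(ii)] If $\nu>\nu_c$, then a.s.\ there is no $x\in O_\infty$ for which $\bQ^x_T$ converges weakly.
\end{enumerate}
\end{theorem}

For general factors, the sup norm in \cite{AAK} can be replaced by the mean, and the constant is optimal.

\begin{theorem}\label{thm:2}
The conclusion of Theorem~\ref{thm:1}(i) holds for every continuous, possibly unbounded, factor $V\colon\Hd\to[0,\infty)$ with $\EE V(o)\le\lambda_0$.

A soft trap model has $\nu_c<\infty$ if and only if $V_{\max}>\lambda_0$. In particular, for every $\eps>0$ there is a continuous factor of a Poisson process with $0\le V\le\lambda_0+\eps$ that a.s.\ has no Q-process from any starting point.
\end{theorem}

The next result, together with Theorem~\ref{thm:1}, answers \cite[Question 1.1]{AAK}. Let $\alpha=b_{d-1}\sinh^{d-1}r$, where $b_{d-1}$ is the volume of the unit ball of $\dR^{d-1}$.

\begin{theorem}\label{thm:3}
For hard obstacles, $0<\nu_c\le(d-1)/(2\alpha)$, while $O_\infty\ne\emptyset$ a.s.\ for all $\nu<(d-1)/\alpha$. Thus the percolating phase contains an interval of intensities for which every infinite component has a Q-process, and an interval for which none has.
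\end{theorem}

Survival among Poissonian traps has a large literature, mostly on decay rates and localization; see \cite{Sz98,DFSX} for the Euclidean theory and \cite{Sz89,GWX} for random potentials on $\Hd$. Rey and Teixeira \cite{RT} study the existence of conditioned limits for deterministic decaying potentials on $\mathbb Z^d$. To our knowledge, \cite{AAK} is the only earlier work on the present problem. The percolation statement in Theorem~\ref{thm:3} is a known fact about visibility \cite{BJST,BHT}.

The existence proof uses the central idea of \cite{AAK}, which is to look for a ground state on the space of configurations rather than on $\Hd$. We replace their perturbation series by the min-max principle. We then show that the ground state does not degenerate as $\nu\uparrow\nu_c$; compare the first order transition found in \cite{IV} for annealed walks on $\mathbb Z^d$.

Most of the paper is about non-existence. If there were a Q-process for some $\nu>\nu_c$, then $Z_T$ would converge in probability, along a subsequence and after a deterministic normalization. The limit would receive independent contributions from disjoint half-spaces. Comparing these contributions at two radii gives a contradiction. This last step is modelled on the Laplace transform analysis of the smoothing transform on trees \cite{BK,ABM}. The transformation rule \eqref{eq:gibbs} plays the role that the shift rule plays in Shamov's definition of multiplicative chaos \cite{Sh}, and Proposition~\ref{prop:moments} is inspired by the spectral gap rigidity of Bernoulli actions \cite{CI}. Finite range is essential to our proof of (ii), so the following remains open.

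\begin{question}
Is there a similar dichotomy when the seed $\eta$ has unbounded support?
\end{question}

\section{Preliminaries}

\paragraph{Notation.}
We write $|x|=d(o,x)$ and $B_R=B(o,R)$, and $\angle(x,y)$ is the angle at $o$. The constants $c,C>0$ may change from line to line. Let $p_t$ be the heat kernel and $p^V_t\le p_t$ the Feynman--Kac kernel. The latter is symmetric, and is positive exactly when its arguments lie in the same component. Set
\[
w_t=e^{\lambda_0t-\int_0^tV(X_s)\,\dd s},\qquad
u_T(x)=\bE^x[w_T]=e^{\lambda_0T}Z_T(x),\qquad q_t=e^{\lambda_0t}p_t^V .
\]
The configuration is displayed as an index when needed. \emph{Cells} are the Voronoi cells of a fixed maximal $\frac13\min(r,1)$-separated subset of $\Hd$.

\paragraph{Brownian motion.}
For $t$ in a compact subset of $(0,\infty)$ we have $p_t(x,y)\le Ce^{-cd(x,y)^2}$, and (see \cite[Section 5.7]{Da})
\begin{equation}\label{eq:heat}
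p_t(x,y)\le Ct^{-3/2}e^{-\lambda_0t}\qquad(t\ge1).
\end{equation}
A Busemann function of $X_t$ is a linear Brownian motion with drift $(d-1)/2$. So Girsanov's formula gives
\begin{equation}\label{eq:ball}
\bP^x\bigl(X_{[0,t]}\subset B(x,R)\bigr)\le Ce^{CR-(\lambda_0+c/R^2)t}\qquad(R\ge1).
\end{equation}
In particular $u_T$ decays exponentially on each bounded component.

Given a ball $B(y,K)$, let $\varsigma_1<\varsigma_1'<\varsigma_2<\cdots$ be the alternating hitting times of $\overline B(y,K)$ and $B(y,K+1)^c$. Then
\begin{equation}\label{eq:cross}
\sum_n\bE^z\bigl[e^{\lambda_0\varsigma_n'};\ \varsigma_n<\infty\bigr]\le C_K\qquad(z\in\overline B(y,K)),
\end{equation}
with $C_K$ locally bounded in $K$. Indeed, $\int_0^\infty e^{\lambda_0t}\one_{B(y,K+1)}(X_t)\,\dd t$ has bounded mean by \eqref{eq:heat}. The interval $[\varsigma_n,\varsigma_n']$ contributes at least $ce^{\lambda_0\varsigma_n}$ to it in conditional mean, and $e^{\lambda_0(\varsigma_n'-\varsigma_n)}$ has bounded conditional mean by \eqref{eq:ball}.

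\paragraph{The space of configurations.}
We use the Mecke formula, the chaos expansion and the FKG inequality \cite{LP}. A function is \emph{decreasing} if adding points to $\omega$ cannot increase it. For a bounded set $J$, the law of $\omega\setminus J$ has a bounded density with respect to $\PP$, so almost sure statements, moment bounds and convergence in probability transfer to it. We also use the Peierls bound: if cells are marked by a rule of bounded range, each with probability at most $p$, then among $n$ given cells at least $\eps n$ are marked with probability at most $2^np^{c\eps n}$.

For hard obstacles we need the indistinguishability theorem of Mu and Sapozhnikov \cite{MS}: \emph{given a measurable isometry invariant property of components, a.s.\ either all unbounded components of $O$ have it or none has.} By ergodicity the alternative is deterministic. For finite potentials there is one component and ergodicity alone suffices.

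\paragraph{Trap models.}
In a trap model, $w_t$ and $Z_T(x)$ are decreasing. There are $\delta\in(0,r)$ and congruent sets $A_x\subset B(x,r)$ of positive volume such that
\begin{equation}\label{eq:penalty}
\omega\cap A_x\ne\emptyset\quad\Longrightarrow\quad V\ge\delta\text{ on }B(x,\delta).
\end{equation}
The potential vanishes on $B_R$ with positive probability, and the lowest Dirichlet eigenvalue of $-\frac12\Delta$ on $B_R$ tends to $\lambda_0$. Hence
\begin{equation}\label{eq:subexp}
\liminf_{T\to\infty}T^{-1}\log\EE\bigl[u_T(o)^\theta\bigr]\ge0\qquad(\theta>0),
\end{equation}
and in particular $\rho\le\lambda_0$.

For $\ell\geq1$, let $E_\ell(x,y)$ be the event that $x$ and $y$ are joined by a curve of length at most $\ell$ on whose $1/\ell$-neighborhood $V\le\ell$. It is decreasing, local and symmetric in $x,y$. As $\ell\to\infty$ it increases to the event that $x,y$ lie in the same component. The parabolic Harnack inequality gives
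\begin{equation}\label{eq:harnack}
Z_T(y)\le C_\ell Z_{T+1}(x)\le C_\ell Z_T(x)\qquad\text{on }E_\ell(x,y),\quad T\ge1 .
\end{equation}

\section{Foliated ground states}

In this section $V$ is a continuous non-negative factor or the hard obstacle potential. We identify a factor $F$ with the random variable $F(o)$. The square integrable factors form a Hilbert space, on which the kernels $p_t$ and $p_t^V$ define contraction semigroups $P_t$ and $S_t$. Both are self-adjoint, because any two points are exchanged by an orientation preserving isometry. The Ramanujan property of the Poisson process \cite[Theorem 4]{AAK} says that
\begin{equation}\label{eq:gap}
\|P_tF-\EE F\|_2\le e^{-\lambda_0t}\|F\|_2 .
\end{equation}

We have $Z_T=S_T\one$. By the spectral theorem, $\EE Z_T$ is the Laplace transform of a measure of mass at most one, and $\rho$ is the bottom of its support. Therefore $e^{\rho T}Z_T$ converges in $L^2$ to a factor $\varphi\ge0$, possibly zero, and
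\begin{equation}\label{eq:spectral}
e^{\rho t}S_t\varphi=\varphi,\qquad \EE\varphi^2=\EE\varphi\le e^{\rho T}\EE Z_T\le1 .
\end{equation}
By Fubini, a.s.\ the set of $t$ for which $e^{\rho t}S_t\varphi=\varphi$ a.e.\ on $\Hd$ has full measure. It is closed under addition, so it is all of $(0,\infty)$. Replacing $\varphi$ by $e^\rho S_1\varphi$ gives the \emph{regular version}, which is locally bounded and satisfies the identity for all $t$ and at all points.

\begin{lemma}\label{lem:minmax}
If $\rho<\lambda_0$, then $\varphi\ne0$ and $\|e^{\rho T}Z_T-\varphi\|_2\le e^{-(\lambda_0-\rho)T}$.
\end{lemma}

\begin{proof}
As quadratic forms, $\int_0^\infty e^{-t}S_t\,\dd t\le\int_0^\infty e^{-t}P_t\,\dd t$. For bounded $V$ this is the monotonicity of the resolvent, and the general case follows by applying it to $V\wedge n$. By \eqref{eq:gap} the right side is at most $(1+\lambda_0)^{-1}$ on $\one^\perp$. So the spectral subspace of $S_1$ for $(e^{-\lambda_0},1]$ has dimension at most one. Thus the spectral measure above has an atom at $\rho$, and the rest of it lies in $[\lambda_0,\infty)$.
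\end{proof}

\begin{lemma}\label{lem:exist}
If $\rho\le\lambda_0$ and $\varphi\neq0$, the conclusion of Theorem~\ref{thm:1}(i) holds.
\end{lemma}

\begin{proof}
On each component $\varphi$ is either positive or identically zero, and by \eqref{eq:ball} it vanishes on the bounded ones. By indistinguishability, $\{\varphi>0\}=O_\infty\ne\emptyset$ a.s.

Stein's theorem \cite{St} states that if $\mathcal M$ is a self-adjoint Markov operator on a finite measure space and $F\in L^2$, then $\mathcal M^{2n}F$ converges a.e.\ and $\sup_n|\mathcal M^{2n}F|\in L^2$. Apply it to $\mathcal M F=e^{\rho/2}\varphi^{-1}S_{1/2}(\varphi F)$, the measure $\varphi^2\PP$ and the function $1/\varphi$. We find that a.s.\ $e^{\rho n}Z_n\to\varphi$ a.e.\ on $O_\infty$, and that $\varphi^*=\one_{O_\infty}\sup_ne^{\rho n}Z_n$ is square integrable. In particular $\int\varphi^*(y)e^{-d|y|}\dd y<\infty$ a.s.

Write $T=n+s$ with $s\in[1,2)$. For every $x\in O_\infty$, dominated convergence gives
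\[
|e^{\rho T}Z_T(x)-\varphi(x)|\le C\int_{O_\infty}e^{-cd(x,y)^2}\,|e^{\rho n}Z_n(y)-\varphi(y)|\,\dd y\longrightarrow0 .
\]
The density of $\bQ_T^x$ on the time interval $[0,t]$ therefore satisfies
\[
e^{-\int_0^tV(X_s)\dd s}\,\frac{Z_{T-t}(X_t)}{Z_T(x)}\longrightarrow e^{\rho t-\int_0^tV(X_s)\dd s}\,\frac{\varphi(X_t)}{\varphi(x)} .
\]
The limit has mean one and is the density of the Doob transform by $\varphi$. Scheff\'e's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}(i)}\label{sec:i}

Let $\mathcal W_T$ be the $r$-neighborhood of $X_{[0,T]}$. By subadditivity, $\bE^o\vol\mathcal W_T\le CT$ for $T\ge1$. It follows that $\EE Z_T$ is continuous in $\nu$, and that $\EE Z_T\ge\bE^oe^{-\nu\vol\mathcal W_T}\ge e^{-C\nu T}$. So $\nu_c>0$. By \eqref{eq:spectral}, $\rho=\inf_T(-T^{-1}\log\EE Z_T)$ is non-decreasing and upper semicontinuous in $\nu$. Hence
\[
\rho(\nu)<\lambda_0\ \text{ for }\nu<\nu_c,\qquad\rho(\nu)=\lambda_0\ \text{ for }\nu\ge\nu_c .
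\]
Lemmas~\ref{lem:minmax} and~\ref{lem:exist} settle the case $\nu<\nu_c$. The critical case needs a uniform bound.

\begin{lemma}\label{lem:critical}
If $\nu_c<\infty$, there is $c>0$ such that $\EE\varphi\ge c$ for all $\nu\in[\nu_c/2,\nu_c)$.
\end{lemma}

\begin{proof}
Put $m=\EE\varphi=\EE\varphi^2>0$ and $F=(P_1-S_1)\varphi$. Since $0\le S_1\varphi\le P_1\varphi$, \eqref{eq:gap} gives
\begin{equation}\label{eq:m2}
\EE F^2\le\|P_1\varphi\|_2^2-\|S_1\varphi\|_2^2\le m^2+e^{-2\lambda_0}m-e^{-2\rho}m\le m^2 .
\end{equation}

Let $z\in A_o$ and $\omega'=\omega\cup\{z\}$. The two potentials agree outside $B_{2r}$. Take $K\in[2r,2r+1]$ and the crossing times of $B_K$. A path with $X_T\notin B_{K+1}$ avoids $\overline B_K$ during $[\varsigma_n',T]$ for some $n$, so
\begin{align*}
e^{\rho T}Z^\omega_T(o)\le{}& e^{\lambda_0T}\bP^o(X_T\in B_{K+1})\\
&+\sum_n\bE^o\Bigl[e^{\lambda_0\varsigma_n'}\,e^{\rho(T-\varsigma_n')}Z^{\omega'}_{T-\varsigma_n'}(X_{\varsigma_n'});\ \varsigma_n'\le T\Bigr].
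\end{align*}
The errors in Lemma~\ref{lem:minmax} are summable over integer times. As in the proof of Lemma~\ref{lem:exist}, it follows that for a.e.\ $(\omega,z)$ the functions $e^{\rho T}Z_T^{\omega'}$ are locally bounded uniformly in $T$ and converge to $\varphi_{\omega'}$. Let $T\to\infty$ and use \eqref{eq:heat}, \eqref{eq:cross} and rotation invariance. This bounds $\varphi_\omega(o)$ by a constant times the average of $\varphi_{\omega'}$ over $\partial B_{K+1}$. Integrating over $K$,
\[
\varphi_\omega(o)\le C\int_{B_{2r+2}}\varphi_{\omega'}
\le C\,\bE^o\bigl[\varphi_{\omega'}(X_1);\ X_{[0,1/2]}\subset B_\delta\bigr]\le CF(\omega'),
\]
where the last step is \eqref{eq:penalty}. Now $\varphi$ is decreasing, so the Mecke formula and FKG give
\[
\EE F^2\ge\nu\int_{A_o}\EE\bigl[F(\omega\cup\{z\})^2;\,\omega\cap A_o=\emptyset\bigr]\dd z
\ge c\,\EE\bigl[\varphi^2;\,\omega\cap A_o=\emptyset\bigr]\ge cm .
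\]
Together with \eqref{eq:m2} this yields $m\ge c$.
\end{proof}

By Lemma~\ref{lem:critical} and \eqref{eq:spectral}, $\EE Z_T\ge ce^{-\lambda_0T}$ for all $T$ and all $\nu\in[\nu_c/2,\nu_c)$. By continuity this also holds at $\nu_c$. Hence $\varphi\ne0$ at $\nu_c$, and Lemma~\ref{lem:exist} applies. \qed

\section{Survival above the critical intensity}

In this section and the next, we fix a trap model and $\nu>\nu_c$. We assume $\PP(o\in O_\infty)>0$, since otherwise there is nothing to prove.

\subsection{The cost of a large range}

Let $\sigma_0=0$, let $x_n=X_{\sigma_n}$, and let $\sigma_{n+1}$ be the first time at which $X$ leaves $\bigcup_{j\le n}B(x_j,2r)$. The points $x_n$ are $2r$-separated, and the balls $B(x_n,2r)$ cover the path.

\begin{lemma}\label{lem:range}
We have $\EE\bE^o[w_{\sigma_n}]\le Ce^{-cn}$ and $\EE u_T(o)\le Ce^{-cT^{1/3}}$.
\end{lemma}

\begin{proof}
For $\eps\in(0,1]$ put $g(\nu)=\EE_\nu\bE^o[e^{-\eps\sigma_n}w_{\sigma_n}]$. Require the path to stay in $B(x_n,1)$ for a unit of time after $\sigma_n$, and $\omega$ to miss $B(x_n,1+r)$. By FKG and \eqref{eq:spectral},
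\[
c\,g(\nu_c)\le\int_0^\infty e^{-\eps t}\,\EE_{\nu_c}u_t(o)\,\dd t\le1/\eps .
\]

We claim that $g(\nu)\le e^{-cn}g(\nu_c)$, uniformly in $\eps$. For $j<n$, cut out the piece of the path from $\sigma_j$ until it exits $B(x_j,\delta)$, and condition on the remaining pieces. The pieces cut out are then independent. By rotation invariance, their durations still have the law of the exit time $\tau$ of a $\delta$-ball from its center. The conditional mean of $e^{-\eps\sigma_n}w_{\sigma_n}$ is thus a product $F=F_0\prod_{j<n}k_j$ of decreasing functions of $\omega$, where $k_j$ comes from the $j$-th piece. We have $k_j=\bE e^{(\lambda_0-\eps)\tau}$ if $\omega$ misses $B(x_j,2r)$, and $k_j\le\bE e^{(\lambda_0-\eps-\delta)\tau}$ if $\omega$ meets $A_{x_j}$. Raise the intensity from $\nu_c$ to $\nu$ on the disjoint sets $A_{x_j}$, one at a time. Step $j$ lowers the current mean of $F$ by at least
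\[
c\,\EE\bigl[F;\ \omega\cap B(x_j,2r)=\emptyset\bigr]\ge c'\,\EE F,
\]
by FKG. Raising the intensity elsewhere cannot increase the mean. This proves the claim.

Take $\eps=n^{-4}$. Before $\sigma_n$ the path stays in $B_{2rn}$, so \eqref{eq:ball} gives
\[
\EE\bE^o[w_{\sigma_n}]\le e\,g(\nu)+\bE^o[e^{\lambda_0\sigma_n};\sigma_n>n^4]\le Cn^4e^{-cn}+Cn^2e^{Cn-cn^2},
\]
which is the first bound. If $\sigma_m\le T<\sigma_{m+1}$, then $X_T$ lies in a set of volume at most $Cm$ that is known at time $\sigma_m$. By \eqref{eq:heat} and \eqref{eq:ball},
\[
\EE u_T(o)\le e^{\lambda_0T}\bP^o(\sigma_n>T)+C\sum_{m\ge n}m\,\EE\bE^o[w_{\sigma_m}]\le Ce^{Cn-cT/n^2}+Ce^{-cn}.
\]
Choose $n$ to be a small multiple of $T^{1/3}$.
\end{proof}

\subsection{A deterministic normalization}

We show that $u_T$ has a deterministic order of magnitude. For hard obstacles this needs a weak bound on the growth of the component $\cC$ of $o$.

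\begin{lemma}\label{lem:growth}
On the event $\{o\in O_\infty\}$, $\vol(\cC\cap B_R)/R\to\infty$ in probability.
\end{lemma}

\begin{proof}
Only the hard model needs a proof. Let $\cC_R$ be the component of $o$ in $O\cap B_R$. Let $\Sigma_R$ be the set of cells that meet $\partial B_R$ and are within distance $r$ of $\cC_R$. Sample an independent uniform point in each cell. Adding these points in all empty cells of $\Sigma_R$ covers every cell of $\Sigma_R$ by obstacles, and so confines the component of $o$ to $B_R$.

Suppose that $o\in O_\infty$ and $|\Sigma_R|\le N$. Let $J\ne\emptyset$ be a minimal set of empty cells of $\Sigma_R$ that achieves confinement, and let $\omega'$ be the new configuration. By minimality, each added point is within distance $r$ of $\cC(\omega')$. Hence $\omega'$ lies in the event
\[
F_J=\Bigl\{J\subset\Sigma_R,\ \ |\Sigma_R|\le N,\ \ \sup_{x\in\cC}|x|\in[R-2r,R]\Bigr\}.
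\]
For a fixed $J$, the Mecke formula bounds the probability that its cells are empty and $\omega'\in F_J$ by $C^N\PP(F_J)$. A configuration belongs to at most $2^N$ of the events $F_J$. Thus
\[
\PP(o\in O_\infty,\ |\Sigma_R|\le N)\le(2C)^N\,\PP\Bigl(\sup_{x\in\cC}|x|\in[R-2r,R]\Bigr)\longrightarrow0 .
\]
So $R^{-1}\sum_{j\le R}|\Sigma_j|\to\infty$ in probability on $\{o\in O_\infty\}$, and the number of cells met by $\cC_R$ is superlinear in the same sense.

Mark the cell with center $z$ if some component of $O\cap B(z,2r)$ has volume less than $v$. This open set is semialgebraic and so has finitely many components. Hence the probability of a mark tends to $0$ with $v$. For small $v$, the Peierls bound shows that a.s.\ every large connected set of cells containing the cell of $o$ is at least half unmarked. So for large $R$, $\vol(\cC\cap B_{R+3r})$ is at least a constant times the number of cells met by $\cC_R$.
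\end{proof}

\begin{proposition}\label{prop:moments}
There is $\theta\in(0,\frac12)$ such that $a_T=(\EE u_T(o)^\theta)^{1/\theta}$ satisfies, for all $T\ge0$ and $t\in[0,1]$,
\[
c\,a_T\le a_{T+t}\le Ca_T,\qquad\EE\sup_{B_1}u_T^{2\theta}\le Ca_T^{2\theta}.
\]
\end{proposition}

\begin{proof}
The main point is to find $\theta$ with
\begin{equation}\label{eq:reverse}
\EE u_T(o)^{2\theta}\le Ca_T^{2\theta}\qquad(T\ge1).
\end{equation}
Suppose there is none. Then there are $\theta_n\to0$ and $T_n\ge1$ such that the decreasing functions $f_x=Z_{T_n}(x)^{\theta_n}/\|Z_{T_n}(x)^{\theta_n}\|_2$ satisfy $\|f_x\|_1\to0$. We suppress $n$ from the notation. By \eqref{eq:harnack},
\begin{equation}\label{eq:almostinv}
\|(f_x-f_y)\one_{E_\ell(x,y)}\|_2\le C_\ell^{\theta_n}-1\longrightarrow0 .
\end{equation}

\emph{Step 1: the chaos expansion.} For $D\subset\Hd$, let $\sN_D$ be the operator on $L^2(\PP)$ that multiplies the chaos kernel in the variables $z_1,\dots,z_k$ by $\#\{j:z_j\in D\}$. These operators commute, and $e^{-t\sN}$, with $\sN=\sN_{\Hd}$, is the Ornstein--Uhlenbeck semigroup. For decreasing $F\ge0$ and $p>1$, Nourdin, Peccati and Yang \cite{NPY} proved that $\|e^{-t\sN}F\|_{1+(p-1)e^t}\le\|F\|_p$. Hence
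\[
\|2^{-\sN}f_x\|_2\le\|f_x\|_{3/2}\le\|f_x\|_1^{1/3}\longrightarrow0 .
\]
On the other hand, for a fixed ball $B$, monotonicity gives
\[
\langle f_x,\sN_Bf_x\rangle=\nu\int_B\EE\bigl(f_x(\omega)-f_x(\omega\cup\{z\})\bigr)^2\dd z\le\nu\vol B .
\]
So under the joint spectral measure of $f_x$, $\sN_B$ is tight and $\sN\to\infty$, uniformly in $x$. Put $\Pi(D)=\sN_D/\sN$ and $\Pi_B(D)=\sN_{D\setminus B}/\sN_{B^c}$, with $0/0=0$. Since $|\Pi(D)-\Pi_B(D)|\le\sN_B/\sN$, we get, uniformly in $x$ and $D$,
\begin{equation}\label{eq:commute}
\|(\Pi(D)-\Pi_B(D))f_x\|_2\to0,\qquad\|\one_{\{\sN_{B^c}=0\}}f_x\|_2\to0 .
\end{equation}
The family $\Pi$ is equivariant. The operator $\Pi_B(D)$ acts only on the configuration outside $B$, so it commutes with multiplication by functions of $\omega\cap B$.

\emph{Step 2: exchanging two points.} Let $\Lambda(x,y)$ be the half-space not containing $x$ that is bounded by the hyperplane through $y$ orthogonal to $[x,y]$. Fix $R$ and $\ell$, and take $B=B_{\ell+1+r}$. For $y\in B_R$ the event $E=E_\ell(o,y)$ depends only on $\omega\cap B$. Up to errors that tend to $0$ uniformly in $y$,
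\begin{align*}
\langle\Pi_B(\Lambda(y,o))f_o,\one_Ef_o\rangle
&\approx\langle\Pi(\Lambda(y,o))f_o,\one_Ef_o\rangle
=\langle\Pi(\Lambda(o,y))f_y,\one_Ef_y\rangle\\
&\approx\langle\Pi_B(\Lambda(o,y))\one_Ef_y,\one_Ef_y\rangle\\
&\approx\langle\Pi_B(\Lambda(o,y))\one_Ef_o,\one_Ef_o\rangle
\le\langle\Pi_B(\Lambda(o,y))f_o,f_o\rangle .
\end{align*}
Here we used \eqref{eq:commute}, an isometry exchanging $o$ and $y$, and \eqref{eq:almostinv}. Integrate over $y\in B_R$. If $z\in\Lambda(o,y)$ then $\cos\angle(y,z)\ge\tanh|y|$, so for each $z$ such $y$ fill a volume of at most $CR$. The right side therefore integrates to at most $CR$.

Choose congruent cones $\mathcal K_1,\dots,\mathcal K_m$ at $o$ that cover $\Hd$, so narrow that every half-space with $o$ on its boundary contains one of them. We have $z\in\Lambda(y,o)$ exactly when $\angle(y,z)\ge\pi/2$. So for each $z$, the set of $y\in B_R$ for which $E_\ell(o,y)$ holds and $z\in\Lambda(y,o)$ has volume at least
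\[
v=\min_i\vol\{y\in B_R\cap\mathcal K_i:\ E_\ell(o,y)\text{ holds}\}.
\]
By \eqref{eq:commute} the left side integrates to at least $\EE[vf_o^2]-o(1)$, and $\EE[vf_o^2]\ge\EE v$ by FKG. Letting $n\to\infty$ and then $\ell\to\infty$, we obtain
\[
\EE\min_i\vol(\cC\cap B_R\cap\mathcal K_i)\le CR .
\]
Let $p=\PP(o\in O_\infty)$ and let $A$ be arbitrary. By Lemma~\ref{lem:growth} and rotation invariance, for large $R$ each of these $m$ volumes exceeds $AR$ with probability at least $p/2m$. By FKG they all do with probability at least $(p/2m)^m$. For large $A$ this is a contradiction, which proves \eqref{eq:reverse}.

\emph{Step 3: time shifts and suprema.} Monotonicity of $Z_T$ in $T$ gives $a_{T+t}\le Ca_T$. The opposite bound follows from \eqref{eq:harnack} with $x=y=o$ and FKG; it is trivial for $T\leq1$. Cover $\Hd$ by balls $B^j=B(z_j,1)$ with bounded overlap. Then
\[
\sup_{B_1}u_{T+1}\le C\sum_je^{-c|z_j|^2}\Bigl(\sup_{B^j}u_T\Bigr)^{1-2\theta}\int_{B^j}u_T^{2\theta}.
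\]
Raise this to the power $2\theta$ and use H\"older's inequality and \eqref{eq:reverse}. The numbers $s_T=a_T^{-2\theta}\,\EE\sup_{B_1}u_T^{2\theta}$ satisfy $s_{T+1}\le Cs_T^{1-2\theta}$. They are bounded for $T\le2$, and hence for all $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}(ii)}

Say that a component has the \emph{ratio property} if $Z_{T-t}(y)/Z_T(x)$ converges in $(0,\infty)$ as $T\to\infty$, for all its points $x,y$ and all $t\ge0$.

\begin{lemma}
If $\bQ^x_T$ converges weakly, then the component of $x$ has the ratio property.
\end{lemma}

\begin{proof}
By \eqref{eq:harnack}, the functions $(t,y)\mapsto Z_{T-t}(y)/Z_T(x)$ are locally bounded above and below for large $T$, with $t\in\dR$ and $y$ in the component. By interior parabolic regularity they are locally equicontinuous. For $t>0$ the law of $X_t$ under $\bQ_T^x$ has density $p_t^V(x,y)Z_{T-t}(y)/Z_T(x)$. These laws converge, so there is only one subsequential limit.
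\end{proof}

By indistinguishability, it is enough to derive a contradiction from the following assumption:
\begin{equation}\label{eq:assume}
\text{a.s.\ every unbounded component has the ratio property.}
\end{equation}

\subsection{The limiting eigenwave}

Write $a_T=\exp(-T^{1/4}-T\gamma_T)$. By Lemma~\ref{lem:range}, Jensen's inequality and \eqref{eq:subexp}, $\gamma_T>0$ for $T\ge T_0$, say, and $\gamma_T\to0$. Call an integer $T\ge T_0$ \emph{good} if $\gamma_T\le\gamma_S$ for all integers $S\in[T_0,T]$. There are infinitely many good times. If $T$ is good, then $a_S\le C\exp(-S^{1/4}-S\gamma_T)$ for all integers $0\le S\le T$. Since $T^{1/4}\le(2m)^{1/4}+(T-2m)^{1/4}$, it follows that
\begin{equation}\label{eq:good}
a_m^2\,a_{T-2m}\le Ce^{-cm^{1/4}}a_T\qquad(0\le2m\le T).
\end{equation}
At good times, late returns to a bounded set are negligible.

\begin{lemma}\label{lem:return}
For every ball $B$ and point $x$,
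\[
a_T^{-1}\,\bE^x\bigl[w_T;\ X\text{ visits }B\text{ during }[s,T]\bigr]\longrightarrow0
\]
in probability as the integer $s$ tends to infinity, uniformly in good $T>s$.
\end{lemma}

\begin{proof}
Consider a visit during $[n,n+1]$, where $s\le n<T$, and let $m=\lfloor(n-1)/2\rfloor$. As $q_1$ and $q_2$ are bounded, symmetry gives $q_n(x,y)\le Cu_m(x)u_m(y)$. Use the balls $B^j=B(z_j,1)$ above. From $B^i$, the probability of visiting $B$ within time one and being in $B^j$ at time one is at most $Ce^{-c|z_i|^2-c|z_j|^2}$. So the contribution of $n$ is at most
\[
Ca_T^{-1}u_m(x)\sum_{i,j}e^{-c|z_i|^2-c|z_j|^2}\sup_{B^i}u_m\ \sup_{B^j}u_{T-n-1}.
\]
By H\"older's inequality, Proposition~\ref{prop:moments} and \eqref{eq:good}, its moment of order $\theta/2$ is at most $Ce^{-cn^{1/4}}$. Sum over $n\ge s$.
\end{proof}

We will use the following form of dominated convergence, and its analogue for two variables. It is proved by restricting to a large ball, and then to the event that the supremum on this ball is not large.
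\begin{itemize}
\item[(D)] If $F_n(z)\to0$ in probability for each $z$, and $\EE\sup_{B(z,1)}|F_n|^\theta$ is bounded in $n$ and $z$, then $\int p_s(x,z)|F_n(z)|\,\dd z\to0$ in probability.
\end{itemize}

\begin{proposition}\label{prop:limit}
Under \eqref{eq:assume}, $\bar u_T=u_T/a_T$ converges in probability along good times to a decreasing factor $h$. It has a version with
\[
\EE h(o)^\theta=1,\qquad\EE\sup_{B_1}h^{2\theta}<\infty,\qquad h(x)=\bE^x[w_th(X_t)]\ \text{ for all }x,t .
\]
\end{proposition}

\begin{proof}
Fix $x$. If $x\in O_\infty$, the limit of $u_{T-t}(x)/u_T(x)$ is multiplicative in $t$, so it equals $e^{\kappa t}$ for some $\kappa$. By Lemma~\ref{lem:range}, $\kappa\ge0$ a.s. If $\kappa>0$ or $x\notin O_\infty$, then $u_T(x)$ decays exponentially, while $a_T=e^{-o(T)}$. Since $\bar u_T(x)$ is tight, in all cases
\begin{equation}\label{eq:shift}
\bigl(u_{T-t}(x)-u_T(x)\bigr)/a_T\to0\quad\text{in probability.}
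\end{equation}
Let $\omega^L=\omega\setminus B_L$. The potentials of $\omega$ and $\omega^L$ agree outside $B_{L+r}$, so
\[
0\le\int q_s^\omega(x,z)u_{T-s}^{\omega^L}(z)\,\dd z-u^\omega_T(x)\le\bE^x\bigl[w_T^{\omega^L};\ X\text{ visits }B_{L+r}\text{ during }[s,T]\bigr].
\]
By Lemma~\ref{lem:return}, \eqref{eq:shift} and (D),
\begin{equation}\label{eq:approx}
\lim_{s\to\infty}\ \limsup_{T\text{ good}}\ \EE\Bigl[1\wedge\Bigl|\bar u^\omega_T(x)-\int q_s^\omega(x,z)\,\bar u_T^{\omega^L}(z)\,\dd z\Bigr|\Bigr]=0 .
\end{equation}

We claim that for all $x,y$, as $T,T'\to\infty$ along good times,
\begin{equation}\label{eq:det}
\bar u_T(x)\bar u_{T'}(y)-\bar u_T(y)\bar u_{T'}(x)\to0\quad\text{in probability.}
\end{equation}
On the event that $x,y$ lie in one component, this follows from tightness and \eqref{eq:assume}, or from exponential decay if the component is bounded. In general, take $L$ with $x,y\in B_{L-r}$ and substitute the approximation \eqref{eq:approx}. The determinant becomes the integral, against $q^\omega_s(x,z)q^\omega_s(y,z')$, of the determinant for $\omega^L$ at $(z,z')$. Only pairs $z,z'$ in the same component for $\omega^L$ contribute. So (D) proves the claim.

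Let $\pi$ be a subsequential limit law of $(\bar u_T(o),\bar u_{T'}(o))$. Suppose its support contains two linearly independent vectors. Take continuous bump functions $\chi,\chi'$ around them, with values in $[0,1]$, such that the determinant is bounded away from zero on the product of their supports. Let $F,F'$ be the factors obtained by applying $\chi,\chi'$ to $(\bar u_T,\bar u_{T'})$. By \eqref{eq:det}, $\langle F,P_tF'\rangle\to0$ for every $t$. By \eqref{eq:gap}, its lower limit is at least $\pi(\chi)\pi(\chi')-e^{-\lambda_0t}$, which is positive for large $t$. So $\pi$ is supported on a ray. Both marginals have $\theta$-th moment one, by uniform integrability, so the ray is the diagonal.

Thus $\bar u_T(o)$ is Cauchy in probability along good times. The moment bounds pass to the limit $h$, the second one by Fatou's lemma for the essential supremum. By \eqref{eq:shift} and (D), the identity $u_T=\int q_t(\cdot,z)u_{T-t}(z)\dd z$ becomes $h=\int q_t(\cdot,z)h(z)\dd z$. Finally take the regular version, as for $\varphi$. It is continuous on $O$ and zero elsewhere.
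\end{proof}

Let $M^x_\omega$ be the measure on infinite paths that has density $w_th(X_t)$ with respect to $\bP^x$ on each time interval $[0,t]$. Its mass is $h(x)$, and $M^x_\omega\le M^x_{\omega\setminus J}$ for bounded $J$. It has the strong Markov property: at a finite stopping time $\tau$, the past has weight $w_\tau$ and the future is governed by $M_\omega^{X_\tau}$.

\begin{lemma}\label{lem:local}
For an open set $D$ and a point $x$, the mass $M^x_\omega(X_{[0,\infty)}\subset D)$ is a.s.\ a function of the points of $\omega$ within distance $r$ of $D$.
\end{lemma}

\begin{proof}
We show that a.s.
\begin{equation}\label{eq:gibbs}
M^x_\omega=\exp\Bigl(-\int_0^\infty(V_\omega-V_{\omega^L})(X_t)\,\dd t\Bigr)M^x_{\omega^L},
\end{equation}
where for hard obstacles the factor is the indicator of avoiding the obstacles centered in $B_L$. The inequality $\le$ holds with $\int_0^s$ in place of $\int_0^\infty$, because $h_\omega\le h_{\omega^L}$, and hence in the limit. The right side has mass $\lim_s\int q_s^\omega(x,z)h_{\omega^L}(z)\dd z$. By \eqref{eq:approx} and (D) this equals $h_\omega(x)$, which gives equality.

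By \eqref{eq:gibbs}, for each $L$ the mass in question is a function of $\omega^L$ and of the points within distance $r$ of $D$. Condition on the latter points and apply Kolmogorov's zero-one law.
\end{proof}

\subsection{Gates}

Let $\QQ$ be the probability measure on pairs $(\omega,X)$ proportional to
\[
\PP(\dd\omega)\,\frac{1\wedge h(o)}{h(o)}\,M^o_\omega(\dd X).
\]
It is rotation invariant, and for every set of paths $\Gamma$,
\begin{equation}\label{eq:QM}
\QQ(X\in\Gamma)\le C\,\EE\bigl[1\wedge M^o_\omega(\Gamma)\bigr].
\end{equation}
By \eqref{eq:ball}, \eqref{eq:cross} and the local boundedness of $h$, $|X_t|\to\infty$ $\QQ$-a.s. Moreover, $M^o_\omega(|x_n|<\kappa n)\le\bE^o[w_{\sigma_n}]\sup_{B_{\kappa n}}h$. By Cauchy--Schwarz, Lemma~\ref{lem:range} and Proposition~\ref{prop:limit}, the moment of order $\theta/2$ of the right side is at most $Ce^{-cn+(d-1)\kappa n/2}$. So for a small fixed $\kappa>0$,
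\begin{equation}\label{eq:linear}
|x_n|\ge\kappa n\quad\text{for all large }n,\quad\QQ\text{-a.s.}
\end{equation}
The balls $B(x_n,2r)$ then have summable angular diameters. Hence $X_t$ converges to a boundary point $\xi$.

For an integer $R$, let $\cN_R\subset\partial B_R$ be a maximal set with pairwise angles at least $e^{-R}$. For $y\in\cN_R$, let $\beta_y$ be the signed distance to $\partial\Lambda(o,y)$, positive inside $\Lambda(o,y)$. Explicitly,
\begin{equation}\label{eq:beta}
\sinh\beta_y(z)=\sinh|z|\cosh R\,\cos\angle(y,z)-\cosh|z|\sinh R .
\end{equation}
If $\angle(y,\xi)\le e^{-R}$, then $\cos\angle(y,\xi)>\tanh R$ and so $\beta_y(X_t)\to+\infty$. Given $K$, put
\[
J(y)=B(y,K+1+r),\qquad U(y)=J(y)\cup\{\beta_y\ge0\}.
\]
Call $y$ a \emph{gate} of a path if $\beta_y(X_t)\to+\infty$ and the path meets $\{|\beta_y|\le r\}$ only inside $B(y,K)$.

\begin{lemma}\label{lem:gates}
There are $K$ and $N$ such that, for every $k\geq1$, there are infinitely many $R$ for which the following holds with $\QQ$-probability at least $\frac12$. The path has gates $y\in\cN_R$ and $y'\in\cN_{R+k}$ with $\angle(y,y')\le\frac32e^{-R}$, and it comes within distance $r$ of at most $N$ of the sets $U(\tilde y)$, $\tilde y\in\cN_R$.
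\end{lemma}

\begin{proof}
Let $n_j=\#\{n:j\le|x_n|<j+1\}$ and $m_R=\sum_jn_je^{-|j-R|/2}$. By \eqref{eq:linear}, the upper limit of the Ces\`aro means of $m_R$ is at most $C/\kappa$. So there is a constant $N_0$ such that a.s.\ the set $\{R:m_R>N_0\}$ has upper density at most $1/20$.

Condition on the sequence $(|x_n|)$. The direction of each $x_n$ is still uniform. Let $K_0$ be large and $|x_n|\ge R+K_0$. By \eqref{eq:beta}, the condition $|\beta_y(x_n)|\le3r$ confines $\angle(y,x_n)$ to an interval of length at most $Ce^{-|x_n|}$ at scale $e^{-R}$. Its probability is thus at most $Ce^{-(d-2)R-|x_n|}$. As $|\cN_R|\le Ce^{(d-1)R}$, the expected number of such pairs $(n,y)$ is at most
\[
C\sum_{j\ge R+K_0}n_je^{R-j}\le Ce^{-K_0/2}m_R .
\]
Fix $K_0$ with $Ce^{-K_0/2}N_0\le1/20$. Let $F_R$ be the event that $m_R\le N_0$ and there is no such pair. The Ces\`aro means of $\QQ(F_R^c)$ have upper limit at most $1/10$. Hence $\QQ(F_R\cap F_{R+k})\ge\frac12$ for infinitely many $R$.

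On $F_R$, every point of the path in $\{|\beta_y|\le r\}$ lies in $B_{R+K_0+2r}$. By the hyperbolic Pythagorean theorem it lies in $B(y,K)$, with $K=K_0+C$. So any $y\in\cN_R$ within angle $e^{-R}$ of $\xi$ is a gate. The same holds at $R+k$ on $F_{R+k}$.

Finally, let $R'=R-K-2-2r$. The $r$-neighborhood of $U(\tilde y)$ lies outside $B_{R'}$ and within angle $C_Ke^{-R}$ of $\tilde y$. On $F_R$, at most $C_KN_0$ of the balls $B(x_n,2r)$ meet $\partial B_{R'}$, and those meeting $B_{R'}^c$ have total angular diameter at most $C_KN_0e^{-R}$. Each excursion outside $B_{R'}$ starts on $\partial B_{R'}$. So the directions of all these excursions are covered by $C_KN_0$ caps of radius $C_KN_0e^{-R}$. This gives $N$.
\end{proof}

\subsection{Comparing two radii}

From now on, $c$ and $C$ may depend on $K$ and $N$, but not on $k$ or $R$. Fix a large $k$, and let $R\to\infty$ along the values given by Lemma~\ref{lem:gates}. Call $y'\in\cN_{R+k}$ a \emph{child} of $y\in\cN_R$ if $\angle(y,y')\le\frac32e^{-R}$. The number of children is bounded by some $N_k$ independent of $R$. For large $k$ and $R$, \eqref{eq:beta} shows that each child satisfies
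\[
U(y')\subset U(y)\setminus J(y),\qquad B(y,K+1)\subset\{\beta_{y'}<-r\}.
\]

\paragraph{A sparse family.}
Each $U(y)$, $y\in\cN_R$, meets a bounded number of the others. Mark the points of $\cN_R$ by independent fair coins. Let $I$ be the set of marked $y$ for which $U(y)$ meets no $U(\tilde y)$ with $\tilde y\neq y$ marked. Let $\Gamma$ be the set of paths such that some $y\in I$ and one of its children are gates, and the path stays at distance more than $r$ from $U(\tilde y)$ for all $\tilde y\in I\setminus\{y\}$. A path as in Lemma~\ref{lem:gates} belongs to $\Gamma$ as soon as a bounded number of coins take prescribed values. So we can fix a deterministic $I$ with $\QQ(X\in\Gamma)\ge c$. By \eqref{eq:QM},
\begin{equation}\label{eq:lower}
\EE\bigl[1\wedge M^o_\omega(\Gamma)\bigr]\ge c .
\end{equation}
The sets $U(y)$, $y\in I$, are disjoint. Let $\cG$ be the $\sigma$-field of the configuration outside their union.

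\paragraph{Three independent weights.}
Let $\tau_y$ be the hitting time of $\overline B(y,K)$, and let $D(y)=B(y,K+1)\cup\{\beta_y>r\}$. For $y\in I$, let $\mathcal A_y$ be the event that $\tau_y<\infty$ and that, before $\tau_y$, the path stays in $\{\beta_y<-r\}$ and at distance more than $r$ from $U(\tilde y)$ for all $\tilde y\in I\setminus\{y\}$. For a child $y'$ of $y$, set
\begin{align*}
G_y&=\bE^o\bigl[w_{\tau_y}^{\omega\setminus J(y)};\ \mathcal A_y\bigr],\\
Y_{yy'}&=\bE^y\bigl[w_{\tau_{y'}}^{\omega\setminus(J(y)\cup J(y'))};\ \tau_{y'}<\infty,\ X_{[0,\tau_{y'})}\subset D(y)\cap\{\beta_{y'}<-r\}\bigr],\\
W_y&=M^y_{\omega\setminus J(y)}\bigl(X_{[0,\infty)}\subset D(y)\bigr),
\end{align*}
and define $W_{y'}$ in the same way. Then $G_y$ is $\cG$-measurable, and $Y_{yy'}$ depends only on the points in $U(y)\setminus U(y')$. By Lemma~\ref{lem:local}, $W_y$ depends only on the points in $U(y)\setminus J(y)$, and likewise for $W_{y'}$. By equivariance, all the $W_y$ and $W_{y'}$ have one law, which does not depend on $R$ or $k$. Define the increasing concave function
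\[
\Phi(g)=\EE[1\wedge gW_y].
\]
If we vary the starting point in the definition of $Y_{yy'}$ or $W_y$, we get a non-negative solution of $(\frac12\Delta+\lambda_0)f=0$ in $B(y,K+1)$. By Harnack's inequality, moving the starting point within $\overline B(y,K)$ changes these quantities by a bounded factor.

Suppose that $J(y)$ and $J(y')$ are empty. This event has probability at least $c$ and is independent of $Y_{yy'}$. On it, the Markov property at $\tau_{y'}$ gives $cY_{yy'}\le\int_0^\infty\int_{B(y',K+1)}q_t(y,z)\,\dd z\,\dd t$. These balls have bounded overlap, so
\begin{equation}\label{eq:epsk}
\sum_{y'}\EE Y_{yy'}\le\eps_k:=C\int_0^\infty\!\!\int_{|z|\ge k-K-1}\EE q_t(o,z)\,\dd z\,\dd t .
\end{equation}
Since $\int_0^\infty\EE u_t(o)\,\dd t<\infty$ by Lemma~\ref{lem:range}, we have $\eps_k\to0$ as $k\to\infty$.

\paragraph{Radius $R$.}
Let $\zeta_y$ be the indicator that $J(y)$ is empty. The events that $\mathcal A_y$ occurs and the path stays in $D(y)$ after $\tau_y$ are disjoint for $y\in I$. Hence
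\[
h(o)\ge c\sum_{y\in I}G_y\zeta_yW_y .
\]
The variables $\zeta_y,W_y$, $y\in I$, are independent of each other and of $\cG$. So for $s>0$,
\[
\EE\bigl[e^{-sh(o)}\mid\cG\bigr]\le\prod_{y\in I}\bigl(1-c\,\Phi(sG_y)\bigr)\le\exp\Bigl(-c\sum_{y\in I}\Phi(sG_y)\Bigr).
\]
The $\sigma$-field $\cG$ contains the configuration in $B_{R-K-1-r}$, so the left side tends to $e^{-sh(o)}$ in probability. Thus, for every fixed $s>0$,
\begin{equation}\label{eq:key}
\sum_{y\in I}\Phi(sG_y)\le Cs\,h(o)+o(1)
\end{equation}
in probability as $R\to\infty$, where $C$ does not depend on $s$.

\paragraph{Radius $R+k$.}
Take a path in $\Gamma$ with gates $y,y'$. It satisfies $\mathcal A_y$. From the last finite entrance time $\varsigma_n$ of $B(y,K)$ on, it stays in $D(y)$. After that time it reaches $\overline B(y',K)$ without leaving $\{\beta_{y'}<-r\}$ earlier. From the last entrance time of $B(y',K)$ on, it stays in $D(y')$. Apply the strong Markov property at these times, summing twice over the index $n$ by \eqref{eq:cross}. With monotonicity and Harnack's inequality this gives
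\[
M^o_\omega(\Gamma)\le C\sum_{y\in I}\sum_{y'}G_y\,Y_{yy'}\,W_{y'} .
\]
By independence, the concavity of $\Phi$ and \eqref{eq:epsk},
\[
\EE\bigl[1\wedge M^o_\omega(\Gamma)\mid\cG\bigr]\le C\sum_{y\in I}\sum_{y'}\Phi\bigl(G_y\,\EE Y_{yy'}\bigr)\le CN_k\sum_{y\in I}\Phi\Bigl(\frac{\eps_k}{N_k}G_y\Bigr).
\]
By \eqref{eq:key} with $s=\eps_k/N_k$, the right side is at most $C\eps_kh(o)+o(1)$. The left side is at most one. Taking expectations and using \eqref{eq:lower}, we get
\[
c\le\EE\bigl[1\wedge C\eps_kh(o)\bigr]
\]
for all large $k$. This is false as $k\to\infty$. So \eqref{eq:assume} fails, and Theorem~\ref{thm:1} is proved. \qed

\section{The optimal constant and hard obstacles}

It remains to locate the transition.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\EE V(o)\le\lambda_0$. Jensen's inequality gives $\EE Z_T\ge e^{-\lambda_0T}$. If $\rho<\lambda_0$, Lemmas~\ref{lem:minmax} and~\ref{lem:exist} apply. Otherwise \eqref{eq:spectral} forces equality in Jensen's inequality for all $T$. Then $V\equiv\lambda_0$ by continuity, and the conclusion is trivial. A soft trap model with $V_{\max}\le\lambda_0$ has $\rho\le\EE V(o)<\lambda_0$ at every intensity, so $\nu_c=\infty$.

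Now let $\lambda_0<v<V_{\max}$. We use the exponential weight method of Agmon and Davies, see \cite[Chapter 3]{Da}. Put $\widetilde V=v\one_{\{V\ge v\}}\le V$ and $a=\sqrt{2v}$, and choose $\eps>0$ with $2(1-\eps)a>d-1$. Let $\psi(y)$ be $a$ times the infimum, over curves from $o$ to $y$, of the length spent in $\{V\ge v\}$. Then $\psi$ is $a$-Lipschitz and $\frac12|\nabla\psi|^2\le\widetilde V$ a.e. For test functions $f$,
\[
\bigl\langle e^\psi f,(-\tfrac12\Delta+\widetilde V)e^{-\psi}f\bigr\rangle=\int\tfrac12|\nabla f|^2+\bigl(\widetilde V-\tfrac12|\nabla\psi|^2\bigr)f^2\ge\lambda_0\int f^2,
\]
and the same holds for the truncations $\psi\wedge n$. So the semigroup conjugated by $e^\psi$ has norm at most $e^{-\lambda_0t}$ on $L^2(\Hd)$. Apply it to $e^\psi p_1^{\widetilde V}(o,\cdot)$, whose norm is bounded by a constant. Cauchy--Schwarz then gives
\begin{equation}\label{eq:agmon}
u_T(o)^2\le C\int e^{-2\psi(y)}\,\dd y\qquad(T\ge1).
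\end{equation}

Mark a cell if $V<v$ somewhere within distance one of it. The probability of a mark tends to $0$ as $\nu\to\infty$. Given a curve from $o$ to $\partial B_n$, let $z_0=o$ and let $z_{j+1}$ be its last point at distance one from $z_j$. The points $z_0,\dots,z_{n-1}$ lie in distinct cells, and there are at most $C^n$ possible sequences of cells. Each unmarked cell in the sequence contributes at least $a$ to the cost of the curve. For large $\nu$, the Peierls bound gives
\[
\PP\Bigl(\inf_{|y|\ge n}\psi(y)<(1-\eps)an\Bigr)\le e^{-dn}.
\]
So the right side of \eqref{eq:agmon} has finite mean. Thus $\rho=\lambda_0$ for large $\nu$, that is, $\nu_c<\infty$. The last assertion follows from Theorem~\ref{thm:1}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Slice $\Hd$ by the hyperplanes orthogonal to the geodesic through $o$ and $X_T$. The volume element is $\cosh s\,\dd t\,\dd\!\vol_{\mathbb H^{d-1}}$, where $s$ is the distance to this geodesic and $t$ is arclength along it. Every slice between $o$ and $X_T$ is crossed by the path, so it meets the sausage $\mathcal W_T$ of Section~\ref{sec:i} in a set containing a $(d-1)$-ball of radius $r$. The integral of $\cosh s$ over such a ball is $\alpha$ times its value at the center, hence at least $\alpha$. So $\vol\mathcal W_T\ge\alpha|X_T|$.

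Let $b$ be a Busemann function with $b(o)=0$, so that $b(X_t)\le|X_t|$ is a Brownian motion with drift $(d-1)/2$. If $\nu\alpha\ge(d-1)/2$, then
\[
\EE Z_T(o)=\bE^oe^{-\nu\vol\mathcal W_T}\le\bE^oe^{-\frac{d-1}2b(X_T)}=e^{-\lambda_0T}.
\]
Hence $\nu_c\le(d-1)/(2\alpha)$.

For completeness we recall the second moment argument for visibility, as in \cite{BJST}. Let $\mu_R$ be the measure of the set of directions in which the segment of length $R$ from $o$ lies in $O$. The $r$-neighborhoods of two such segments at angle $\vartheta$ overlap in volume at most $\alpha\log(1/\vartheta)+C$. So
\[
\frac{\EE\mu_R^2}{(\EE\mu_R)^2}\le C\int_0^\pi\vartheta^{\,d-2-\nu\alpha}\,\dd\vartheta ,
\]
which is finite for $\nu\alpha<d-1$. Then $\PP(o\in O_\infty)\ge\inf_R\PP(\mu_R>0)>0$, and $O_\infty\ne\emptyset$ a.s.\ by ergodicity. The remaining assertions follow from Theorem~\ref{thm:1}.
\end{proof}

\end{document}
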